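# The Baire property of $B_1(X,Y)$ and its dependence on the target

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osipov characterized the spaces $X$ for which the space $B_1(X)$ of real Baire-one functions is Baire. We characterize the Baire property of $B_1(X,Y)$ for every Tychonoff $X$ and every connected, locally path-connected metrizable $Y$, assuming neither completeness nor linear structure. There is one criterion for compact targets and another for noncompact targets. We prove that their conditions on $X$ coincide for first countable $X$, and we construct in ZFC a space for which they differ. This answers two questions of Osipov. We also show that it is independent of ZFC whether, for metrizable $X$, a Baire $B_1(X)$ must be Choquet.

## 1. Introduction

All spaces are Tychonoff. Put $B_0(X,Y)=C(X,Y)$. For $0<\alpha<\omega_1$, let $B_\alpha(X,Y)$ consist of the pointwise limits of sequences in $\bigcup_{\beta<\alpha}B_\beta(X,Y)$. These sets carry the topology inherited from $Y^X$, and $B_1(X)=B_1(X,\mathbb R)$. Banakh and Gabriyelyan [1, Problem 1.1] asked for which $X$ and $Y$ the space $B_\alpha(X,Y)$ is Baire.

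A *block sequence* is a sequence $(\Delta_n)_{n\in\omega}$ of pairwise disjoint finite sets, possibly empty. Write $\Delta[M]=\bigcup_{n\in M}\Delta_n$. We use two properties of a space $X$.

* **Property $(\kappa)$** (Sakai [15]). For every block sequence in $X$ there are an infinite $M\subseteq\omega$ and open sets $U_n\supseteq\Delta_n$ such that $(U_n)_{n\in M}$ is point-finite.
* **Property $(\kappa_2)$** (Osipov, see [11]). For every block sequence in $X$ and every $A\subseteq X$ there is an infinite $M\subseteq\omega$ such that $\Delta[M]\cap A$ and $\Delta[M]\setminus A$ lie in disjoint $G_\delta$-sets.

A space is a *$\lambda$-space* if all its countable subsets are $G_\delta$. It is a *weak $\lambda$-space* if any two disjoint countable sets are separated by a set that is both $F_\sigma$ and $G_\delta$. Weak $\lambda$-spaces clearly have $(\kappa_2)$.

### Previous results

The main theorem of [7] says that $B_1(X)$ is Baire if and only if every disjoint sequence of nonempty finite sets has a strongly $Coz_\delta$-disjoint subsequence. Osipov subsequently proved the following.

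* $B_1(X)$ is Baire if and only if $X$ has $(\kappa)$ [9]. Gabriyelyan, Osipov and Reznichenko [5] derived the sufficiency from a general theorem on topological vector spaces.
* The same criterion holds for $B_1(X,Y)$ when $Y$ is a nonzero Fréchet space [8]. For such $Y$ and $\alpha\ge2$, the space $B_\alpha(X,Y)$ is always Baire [1, 8].
* $B_1(X,[0,1])$ is Baire if and only if $X$ has $(\kappa_2)$. It is Choquet if and only if $X$ is a weak $\lambda$-space (see [11, §§3–4]).
* Properties $(\kappa)$ and $(\kappa_2)$ agree for hereditarily Baire spaces that are first countable or sequential [11].

Question 1 of [11] asks whether there is a space, or a separable metrizable space, with $(\kappa_2)$ but without $(\kappa)$. Question 4 asks whether there is, at least consistently, a weak $\lambda$-space without $(\kappa)$.

### New results

Call $(X,Y)$ *admissible* if $X$ is infinite, $Y$ is metrizable with at least two points, and one of the following holds.

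**(a)** $Y$ is path-connected and is locally path-connected at some point $o$. The latter means that for each neighbourhood $V$ of $o$, all points sufficiently close to $o$ can be joined to $o$ by paths in $V$.

**(b)** $X$ has a base of clopen sets. In this case $o$ denotes an arbitrary point of $Y$.

Some hypothesis linking $X$ and $Y$ is needed. For example, if $X$ is connected and $Y$ is totally disconnected, then $B_\alpha(X,Y)$ consists of constants.

**Theorem A.** *Let $(X,Y)$ be admissible.*

1. *If $Y$ is not compact, then $B_1(X,Y)$ is Baire if and only if $Y^\omega$ is Baire and $X$ has $(\kappa)$.*
2. *Suppose that $Y$ is a Peano continuum, or that $Y$ is compact and $X$ is strongly zero-dimensional. Then $B_1(X,Y)$ is Baire if and only if $X$ has $(\kappa_2)$.*
3. *For $2\le\alpha<\omega_1$, the space $B_\alpha(X,Y)$ is Baire if and only if $Y^\omega$ is Baire.*

For $\alpha\geq1$ and infinite $X$, this settles the Banakh–Gabriyelyan problem for all connected, locally path-connected metrizable targets. These include all convex subsets of normed spaces, all metrizable topological vector spaces and all connected metrizable manifolds. For strongly zero-dimensional $X$, it settles the problem for all metrizable targets. When $Y$ is separable, $Y^\omega$ is Baire exactly when $Y$ is [13].

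For first countable domains, the distinction between compact and noncompact targets disappears.

**Theorem B.** *Let $X$ be first countable or, more generally, of character less than $\operatorname{add}(\mathcal M)$, the additivity of the meager ideal. Then $X$ has $(\kappa)$ if and only if it has $(\kappa_2)$. For every $Y$ such that $(X,Y)$ is admissible,*
$$B_1(X,Y)\text{ is Baire}\iff Y^\omega\text{ is Baire and }X\text{ has }(\kappa_2).$$
*In particular, $B_1(X)$ is Baire if and only if $B_1(X,[0,1])$ is Baire.*

For general domains, the distinction is necessary.

**Theorem C.** *There is, in ZFC, a zero-dimensional weak $\lambda$-space $X$ without $(\kappa)$. It has character at most $\mathfrak c$ and only countably many non-isolated points. Thus $B_1(X,[0,1])$ is Choquet while $B_1(X)$ is meager.*

Theorems B and C answer both versions of Question 1 of [11], and Theorem C answers Question 4. Under Martin's Axiom $\operatorname{add}(\mathcal M)=\mathfrak c$, so the bound in Theorem B is then optimal.

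Finally, [7, Question 1] asks for a ZFC example of a Baire $B_1(X)$ that is not pseudocomplete, equivalently, not Choquet. A nonmetrizable example was given in [10]. We show that ZFC cannot provide a metrizable one.

**Theorem D.** *In Laver's model, every first countable space with $(\kappa_2)$ is a $\lambda$-space. The statement "for every metrizable $X$, if $B_1(X)$ is Baire then it is Choquet" is independent of ZFC.*

For comparison, Corral Rojas, Rodrigues and Ronchim [3] proved that $\mathfrak s<\mathfrak b$ makes every first countable weak $\lambda$-space a $\lambda$-space.

## 2. Preliminaries

We use the following standard facts.

* $B_1(X)$ is an algebra closed under uniform limits. It contains the characteristic functions of zero-sets. Preimages of closed sets under its members are $G_\delta$.
* A dense subspace $H$ of a space $Z$ is Baire if and only if $H\cap O\cap\bigcap_nG_n\neq\emptyset$ whenever $O\subseteq Z$ is nonempty and open and the $G_n\subseteq Z$ are dense and open.
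* In the Banach–Mazur game on $Z$, players ONE and TWO alternately choose decreasing nonempty open sets. ONE starts, and wins if the intersection is empty. By Oxtoby's theorem, $Z$ is Baire if and only if ONE has no winning strategy [6, Theorem 8.11].

By complete regularity, a closed set missing a countable set $A$ is contained in a zero-set missing $A$. We also need the classical reduction argument.

**Lemma 2.1.** *Let $A,B$ be subsets of a space, and let $Z_0,Z_1,\dots$ be zero-sets, each of which misses $A$ or misses $B$. There are increasing sequences of zero-sets $(P_k)$ and $(Q_k)$ such that*
$$P_k\cap Q_k=P_k\cap A=Q_k\cap B=\emptyset,\qquad \bigcup_k(P_k\cup Q_k)=\bigcup_jZ_j .$$

*Proof.* The sets $Z_j\setminus\bigcup_{i<j}Z_i$ are pairwise disjoint, and each is a countable union of zero-sets. Let $P$ be the union of those for which $Z_j\cap A=\emptyset$, and let $Q$ be the union of the others. Write $P$ and $Q$ as increasing unions of zero-sets. ∎

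**Lemma 2.2.** *Suppose that $X$ has $(\kappa_2)$. For every block sequence $(\Delta_n)$ and every $b:\Delta[\omega]\to\{0,1\}$, some $\{0,1\}$-valued $h\in B_1(X)$ agrees with $b$ on $\Delta_n$ for infinitely many $n$.*

*Proof.* Choose an infinite $M$ such that $A=\Delta[M]\cap b^{-1}(1)$ and $B=\Delta[M]\cap b^{-1}(0)$ lie in disjoint $G_\delta$-sets. Then $X$ is a countable union of closed sets, each missing $A$ or $B$. Enlarge them to zero-sets with the same property and apply Lemma 2.1. Choose continuous functions $h_k$ equal to $0$ on $P_k$ and to $1$ on $Q_k$. They converge pointwise to the required $h$. ∎

## 3. Comeager sets in powers

The next lemma extends the block description of comeager subsets of $2^\omega$, which goes back to Talagrand (see [2, §5]). Treating finitely many possibilities at each stage is also the idea of the constructions in [14] and [7]. Here an auxiliary game in $Y^\omega$ removes the need for compactness or completeness.

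A *box* is a nonempty product of open sets, all but finitely many of which equal the whole factor.

**Lemma 3.1.** *Let $X$ be a set and let $Y^\omega$ be Baire. Let $O\subseteq Y^X$ be nonempty and open. For $n\ge1$, let $G_n\subseteq Y^X$ be dense and open, and let $\mathcal V_n$ be a finite family of nonempty open subsets of $Y$.*

*There are a block sequence $(\Delta_n)$ in $X$ with union $D$, finite sets $S_x\subseteq Y$, and points $u(x)\in S_x$ for $x\in D$, such that:*

1. *If $n\ge1$ and $x\in\Delta_n$, then $S_x$ meets every member of $\mathcal V_n$.*
2. *If $f\in Y^X$ satisfies $f(x)\in S_x$ for all $x\in D$, and $f=u$ on $\Delta_n$ for infinitely many $n$, then $f\in O\cap\bigcap_nG_n$.*

*Proof.* We may assume that the $G_n$ decrease. We describe a strategy for ONE in the Banach–Mazur game on $Y^\omega$. At move $n$, ONE also chooses $\Delta_n$ and, for each $x\in\Delta_n$, a finite set $I_x\subseteq\omega$ with a distinguished element $i_x$. All the sets $I_x$ will be pairwise disjoint.

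*Move $0$.* Choose a box $\prod_xO_x\subseteq O$ and a finite set $\Delta_0$ outside which $O_x=Y$. Choose distinct integers $i_x$ for $x\in\Delta_0$, and put $I_x=\{i_x\}$. ONE plays
$$\{w\in Y^\omega: w(i_x)\in O_x\text{ for all }x\in\Delta_0\}.$$

*Move $n\ge1$.* Let $E=\bigcup_{m<n}\Delta_m$. Take a box $\prod_iW_i$ inside TWO's last move, and initially put $R=Y^{X\setminus E}$.

Consider in turn the finitely many selectors $s\in\prod_{x\in E}I_x$. Each $s$ is injective, and $G_n$ is dense and open. We can therefore shrink the nonempty open sets $W_{s(x)}$ and the box $R$ so that
$$\prod_{x\in E}W_{s(x)}\times R\subseteq G_n. \tag{3.1}$$
Later shrinking preserves this inclusion, so in the end (3.1) holds for every selector.

Write $R=\prod_xR_x$, and let $\Delta_n\subseteq X\setminus E$ be a finite set outside which $R_x=Y$. For each $x\in\Delta_n$, let $I_x$ consist of $1+|\mathcal V_n|$ previously unused indices $i$ with $W_i=Y$. For one of them, called $i_x$, replace $W_{i_x}$ by $R_x$. For the others, replace the sets $W_i$ by the members of $\mathcal V_n$. ONE plays the resulting box $\prod_iW_i$.

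Since $Y^\omega$ is Baire, some play following this strategy has a point $w$ in its intersection. Put
$$S_x=\{w(i):i\in I_x\},\qquad u(x)=w(i_x).$$
Then (1) holds. Let $f$ be as in (2). Move $0$ gives $f\in O$. Suppose that $n\geq1$ and $f=u$ on $\Delta_n$. Choose a selector $s$ with $f(x)=w(s(x))$ for $x\in\bigcup_{m<n}\Delta_m$. Then (3.1) gives $f\in G_n$. Thus $f$ lies in infinitely many $G_n$, and hence in all of them. ∎

## 4. Proof of Theorem A

Throughout this section $(X,Y)$ is admissible, and a compatible metric on $Y$ is fixed.

**Lemma 4.1.** *Let $(d_j)$ be a finite or infinite sequence of distinct points of $X$, and let $y_j\in Y$.*

1. *Suppose that there are open sets $U_j\ni d_j$ such that, for every $x\in X$ and every neighbourhood $V$ of $o$, only finitely many $j$ satisfy both $x\in U_j$ and $y_j\notin V$. Then some $f\in B_1(X,Y)$ satisfies $f(d_j)=y_j$ for all $j$.*
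2. *Without this assumption, such an $f$ exists in $B_2(X,Y)$.*

*In particular, $B_1(X,Y)$ is dense in $Y^X$.*

*Proof.* (1) In case (a), choose a path $\gamma_j:[0,1]\to Y$ from $o$ to $y_j$ whose diameter is at most twice the infimum of the diameters of such paths. Use the constant path if $y_j=o$. In case (b), define $\gamma_j$ only on $\{0,1\}$, by $\gamma_j(0)=o$ and $\gamma_j(1)=y_j$.

In both cases, for each neighbourhood $V$ of $o$, the range of $\gamma_j$ lies in $V$ whenever $y_j$ is sufficiently close to $o$.

By recursion on $k$, choose continuous functions $\varphi_{j,k}:X\to[0,1]$ for $j\le k$ with the following properties, where $W_{j,k}=\{\varphi_{j,k}>0\}$:

* $\varphi_{j,k}=1$ on a neighbourhood of $d_j$, and $W_{j,k}\subseteq U_j$;
* for fixed $k$, the sets $W_{j,k}$ have pairwise disjoint closures;
* $W_{j,k+1}\subseteq\{\varphi_{j,k}=1\}$.

In case (b), take these functions $\{0,1\}$-valued.

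Let $f_k$ equal $\gamma_j\circ\varphi_{j,k}$ on $W_{j,k}$ for $j\le k$, and equal $o$ elsewhere. Each $f_k$ is continuous. The sets $Z_j=\bigcap_{k\ge j}W_{j,k}$ are pairwise disjoint, and $d_j\in Z_j$. Let $f$ equal $y_j$ on $Z_j$ and $o$ outside $\bigcup_jZ_j$. We check that $f_k\to f$ pointwise.

If $x\in Z_j$, then $f_k(x)=y_j$ for all $k\ge j$. Suppose that $x\notin\bigcup_jZ_j$, and let $V$ be a neighbourhood of $o$. There are only finitely many $j$ such that $x\in U_j$ and the range of $\gamma_j$ is not contained in $V$. For each of these $j$, we have $x\notin W_{j,k}$ for all large $k$. Hence $f_k(x)\in V$ for all large $k$.

(2) Construct the sets $Z_j$ and the function $f$ as above, with $U_j=X$. The sets $Z_j$ do not depend on the values $y_j$. Replacing $y_j$ by $o$ for all $j>m$ gives a Baire-one function, by the proof of (1). These functions converge pointwise to $f$ as $m\to\infty$. ∎

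**Proposition 4.2.** *If $B_\alpha(X,Y)$ is Baire for some $\alpha\geq1$, then $Y^\omega$ is Baire. If $B_1(X,Y)$ is Baire, then $X$ has $(\kappa_2)$. If, in addition, $Y$ is not compact, then $X$ has $(\kappa)$.*

*Proof.* A space with a dense Baire subspace is Baire. So $Y^X$ is Baire, and so is its open continuous image $Y^\omega$.

Suppose that $B_1(X,Y)$ is Baire. Fix a block sequence $(\Delta_n)$ and nonempty open sets $W_x\subseteq Y$ for $x\in\Delta[\omega]$. For each $k$, the set
$$\bigcup_{n\ge k}\{f\in Y^X: f(x)\in W_x\text{ for all }x\in\Delta_n\}$$
is dense and open. Hence there are $f\in B_1(X,Y)$ and an infinite $M$ such that $f(x)\in W_x$ for all $x\in\Delta[M]$.

To obtain $(\kappa_2)$ for a given set $A$, choose a continuous $h:Y\to\mathbb R$ for which $\{h<0\}$ and $\{h>1\}$ are nonempty. Use $W_x=\{h>1\}$ for $x\in A$, and $W_x=\{h<0\}$ otherwise. Then $\{h\circ f\ge1\}$ and $\{h\circ f\le0\}$ are the required disjoint $G_\delta$-sets.

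If $Y$ is not compact, choose a continuous $h:Y\to\mathbb R$ that is unbounded above. Use $W_x=\{h>n\}$ for $x\in\Delta_n$. Write $h\circ f=\lim_k g_k$ with $g_k$ continuous. For $n\in M$, choose $k_n$ with $g_{k_n}>n$ on $\Delta_n$, and put $U_n=\{g_{k_n}>n\}$. Each sequence $(g_k(x))_k$ is bounded, so $(U_n)_{n\in M}$ is point-finite. ∎

**Proposition 4.3.** *Let $Y^\omega$ be Baire. Then $B_\alpha(X,Y)$ is Baire for all $\alpha\ge2$. If $X$ has $(\kappa)$, then $B_1(X,Y)$ is Baire.*

*Proof.* Let $O\subseteq Y^X$ be nonempty and open, and let $G_n\subseteq Y^X$ be dense and open. Apply Lemma 3.1 with $\mathcal V_n=\{V_n\}$, where $V_n$ is the open ball of radius $1/n$ about $o$.

By Lemma 4.1(2), $u$ extends to a member of $B_2(X,Y)$. This extension lies in $O\cap\bigcap_nG_n$, which proves the first assertion.

Suppose that $X$ has $(\kappa)$. Choose an infinite $M$ and a point-finite family of open sets $U_n\supseteq\Delta_n$, $n\in M$. Put $U_n=X$ for $n\notin M$. For $x\in\Delta_n$, put $y_x=u(x)$ if $n\in M\cup\{0\}$, and otherwise choose $y_x\in S_x\cap V_n$.

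Assign to each $x\in\Delta_n$ the neighbourhood $U_n$. Since the blocks are finite, the hypothesis of Lemma 4.1(1) holds. We obtain $f\in B_1(X,Y)$ with $f(x)=y_x$ for all $x\in D$. By Lemma 3.1(2), $f\in O\cap\bigcap_nG_n$. ∎

These two propositions prove parts (1) and (3) of Theorem A, and the necessity in part (2). For the remaining implication we use an irreducible map, a device used for function spaces by Osipov and Pytkeev [12].

*Proof of sufficiency in Theorem A(2).* Suppose that $X$ has $(\kappa_2)$. If $Y$ is a Peano continuum, take a continuous surjection $\pi:[0,1]\to Y$. In the other case, take a continuous surjection $\pi$ from the Cantor set in $[0,1]$ onto $Y$.

By compactness and Zorn's lemma, the domain of $\pi$ has a minimal closed subset $K$ with $\pi(K)=Y$. If $V\subseteq K$ is nonempty and relatively open, then $\pi(V)$ contains the nonempty open set $Y\setminus\pi(K\setminus V)$.

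For $n\geq1$, cover $K$ by finitely many nonempty relatively open sets of diameter less than $1/n$. Let $\mathcal V_n$ consist of the interiors of their images. Given a nonempty open $O$ and dense open sets $G_n$ in $Y^X$, apply Lemma 3.1. For $n\geq1$ and $x\in\Delta_n$,
$$\text{every point of }K\text{ is within }1/n\text{ of a point of }K\cap\pi^{-1}(S_x). \tag{4.1}$$

*Step 1: approximate interpolation.* Fix a continuous surjection $q:2^\omega\to K$. Choose $b=(b_i)_{i\in\omega}:D\to2^\omega$ with $\pi\circ q\circ b=u$. Repeated use of Lemma 2.2 gives infinite sets $M_0\supseteq M_1\supseteq\cdots$ and $\{0,1\}$-valued functions $h_i\in B_1(X)$ with $h_i=b_i$ on $\Delta[M_i]$. Define
$$g(x)=q(h_0(x),h_1(x),\dots).$$
The functions $q(h_0,\dots,h_i,0,0,\dots)$ are polynomials in $h_0,\dots,h_i$, and they converge uniformly to $g$. Hence $g\in B_1(X)$.

Choose an infinite $M$ such that $M\setminus M_i$ is finite for every $i$. For $x\in\Delta_n$, put $t(x)=q(b(x))$ if $n\in M\cup\{0\}$. Otherwise use (4.1) to choose $t(x)\in K\cap\pi^{-1}(S_x)$ with $|t(x)-g(x)|\le1/n$. By the choice of $M$ and the uniform continuity of $q$,
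$$\{x\in D:|t(x)-g(x)|\ge\varepsilon\}\text{ is finite for every }\varepsilon>0. \tag{4.2}$$

*Step 2: correction.* Take a continuous map $\Phi:X\to\mathbb R^\omega$ that is injective on $D$ and whose coordinates include a sequence converging pointwise to $g$. The zero-sets $Z_x=\Phi^{-1}(\Phi(x))$, $x\in D$, are pairwise disjoint, and $g$ is constant on each of them. By (4.2), the series in
$$g'=g+\sum_{x\in D}\bigl(t(x)-g(x)\bigr)1_{Z_x}$$
converges uniformly. Thus $g'\in B_1(X)$, $g'(X)\subseteq K$ and $g'|_D=t$. By Lemma 3.1(2), the function $f=\pi\circ g'$ lies in $O\cap\bigcap_nG_n$.

*Step 3: $f$ is Baire-one.* Write $g'=\lim_k g_k$ with $g_k:X\to[0,1]$ continuous. In the Peano case, the continuous maps $\pi\circ g_k$ converge to $f$.

If $X$ is strongly zero-dimensional, approximate $g_k$ uniformly within $2^{-k}$ by a continuous function with finite range. Then move each of its values to a nearest point of $K$. This preserves continuity and at most doubles the distance to $g'(x)\in K$. Composing the resulting functions with $\pi$ gives continuous maps converging pointwise to $f$. ∎

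## 5. Proof of Theorem B

The implication $(\kappa)\Rightarrow(\kappa_2)$ is known. For infinite $X$ it also follows from Propositions 4.3 and 4.2 with $Y=[0,1]$. Once the converse is proved, the same propositions give the assertion about $B_1(X,Y)$.

Suppose that $X$ has $(\kappa_2)$ and character at most $\tau$, where $\omega\le\tau<\operatorname{add}(\mathcal M)$. Let $(\Delta_n)$ be a block sequence with union $D$. We may assume that $D$ is infinite.

The idea is to separate a generic two-colouring of $D$. Genericity will force whole blocks to avoid the closed sets that witness the separation.

*Step 1: a map to a compact space.* For each $d\in D$, fix a local base of size at most $\tau$. For each member $U$ of that base, choose a continuous function $X\to[0,1]$ equal to $1$ at $d$ and to $0$ outside $U$. The diagonal of these functions is a continuous map $\pi:X\to K$, where $K$ is a cube of weight at most $\tau$. It satisfies
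$$\pi(d)\notin\overline{\pi(F)}\quad\text{whenever }F\subseteq X\text{ is closed and }d\in D\setminus F. \tag{5.1}$$
Fix a base $\mathcal B$ of $K$ of size at most $\tau$ that contains $\emptyset$ and is closed under finite unions.

*Step 2: a generic colouring that extends to $X$.* Call $a\in2^D$ *generic* if, for every $W\in\mathcal B$,
$$a|_{\Delta_n}=(1_W\circ\pi)|_{\Delta_n}\quad\text{for infinitely many }n.$$
For a fixed $W$, this condition defines a dense $G_\delta$-subset of $2^D$. Since $\tau<\operatorname{add}(\mathcal M)$, the generic colourings form a comeager set. This set is invariant under finite changes.

Apply Lemma 3.1 to this comeager set, with $Y=\{0,1\}$ and $\mathcal V_n=\{\{0\},\{1\}\}$. We get a block sequence $(E_m)$ in $D$ and a function $u:E[\omega]\to\{0,1\}$ such that every $a\in2^D$ agreeing with $u$ on $E_m$ for infinitely many $m$ is generic. The restriction on $E_0$ can be dropped because of the invariance under finite changes.

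By Lemma 2.2, there is a $\{0,1\}$-valued $h\in B_1(X)$ such that $a=h|_D$ is generic. Put $A=a^{-1}(1)$ and $B=a^{-1}(0)$.

*Step 3: reduction in $K$.* Both $h^{-1}(0)$ and $h^{-1}(1)$ are $F_\sigma$. So $X=\bigcup_jF_j$, where each $F_j$ is closed and misses $A$ or $B$. By (5.1), the set $\overline{\pi(F_j)}$ misses one of the countable sets $\pi(A)$ and $\pi(B)$. Enlarge it to a zero-set of $K$ missing the same set.

Lemma 2.1 now gives increasing sequences of compact sets $P_k,Q_k\subseteq K$ such that
$$P_k\cap Q_k=P_k\cap\pi(A)=Q_k\cap\pi(B)=\emptyset,\qquad \pi(X)\subseteq\bigcup_k(P_k\cup Q_k). \tag{5.2}$$

*Step 4: the point-finite family.* By compactness, choose $W_k\in\mathcal B$ with $P_k\subseteq W_k\subseteq K\setminus Q_k$. Since $a$ is generic, there are $n_0<n_1<\cdots$ such that $a=1_{W_k}\circ\pi$ on $\Delta_{n_k}$.

Let $d\in\Delta_{n_k}$. If $\pi(d)\in P_k$, then $a(d)=1$, so $d\in A$, contrary to (5.2). If $\pi(d)\in Q_k$, then $a(d)=0$, so $d\in B$, again contrary to (5.2). Therefore
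$$\Delta_{n_k}\subseteq X\setminus\pi^{-1}(P_k\cup Q_k).$$
The open sets on the right decrease and have empty intersection, so they form a point-finite family. Hence $X$ has $(\kappa)$. ∎

## 6. Proof of Theorem C

### The space

Partition $\mathbb Q$ into two dense sets $\mathbb Q_0$ and $\mathbb Q_1$. Both are $F_\sigma$ and $G_\delta$ in $\mathbb Q$. Put
$$T=\{(n,m)\in\omega^2:m\le n\},\qquad J=\{0,1\}^T.$$
Give $\Lambda=\mathbb Q_0\times\mathbb Q_1$ the **discrete** topology. Since $|J|=\mathfrak c$, the Hewitt–Marczewski–Pondiczery theorem gives a dense set $\{z_m:m\in\omega\}$ in $\Lambda^J$. Write $z_m(a)=(z_m^0(a),z_m^1(a))$ for $a\in J$.

Define $e:T\to\mathbb Q^J$ by
$$e(n,m)(a)=z_m^{\,a(n,m)}(a).$$
Then
$$e(t)(a)\in\mathbb Q_{a(t)}\qquad(t\in T,\ a\in J). \tag{6.1}$$
In particular, $e$ is injective. Hence the sets $\Delta_n=\{e(n,m):m\le n\}$ form a block sequence with union $D=e(T)$.

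Start with the product topology on $\mathbb Q^J$, where $\mathbb Q$ has its usual topology. Let $X$ be obtained by declaring every point outside $D$ isolated, as in the construction of the Michael line. Points of $D$ keep their product neighbourhoods. The space $X$ is Hausdorff and has a clopen base, so it is Tychonoff. Its character is at most $\mathfrak c$.

### $X$ is a weak $\lambda$-space

Let $A,B\subseteq X$ be disjoint and countable. Let $a\in J$ be the characteristic function of $e^{-1}(A)$. The set
$$H=\{x\in X:x(a)\in\mathbb Q_1\}$$
is both $F_\sigma$ and $G_\delta$, and $H\cap D=A\cap D$ by (6.1). Every countable subset of $X\setminus D$ is open and $F_\sigma$. Therefore
$$\bigl(H\cup(A\setminus D)\bigr)\setminus(B\setminus D)$$
is both $F_\sigma$ and $G_\delta$. It contains $A$ and misses $B$.

### $X$ does not have $(\kappa)$

Call $L\subseteq\mathbb Q$ a *mixed pair* if it consists of one point of $\mathbb Q_0$ and one point of $\mathbb Q_1$. Every nonempty open subset of $\mathbb Q$ contains a mixed pair.

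**Claim.** *If $F\subseteq J$ is finite and $L_a$ is a mixed pair for each $a\in F$, then*
$$\{x\in\mathbb Q^J:x(a)\in L_a\text{ for all }a\in F\}$$
*meets $\Delta_n$ for all sufficiently large $n$.*

Indeed, by density there is an $m$ with $\{z_m^0(a),z_m^1(a)\}=L_a$ for all $a\in F$. The point $e(n,m)$ then lies in the displayed set for every $n\ge m$.

Now let $M\subseteq\omega$ be infinite, and let $U_n\supseteq\Delta_n$ be open in $X$ for $n\in M$. We show that $(U_n)_{n\in M}$ is not point-finite. After shrinking the $U_n$, we may assume that they are open in the product topology. We use that topology for the rest of the proof. Put
$$O_k=\bigcup\{U_n:n\in M,\ n\ge k\}.$$
It suffices to prove that $\bigcap_kO_k\ne\emptyset$. We do this by constructing a compact set on which every $O_k$ has a nonempty closed trace.

We recursively choose finite sets $\emptyset=F_0\subseteq F_1\subseteq\cdots\subseteq J$ and mixed pairs $L_a$ for $a\in\bigcup_kF_k$. Suppose that $F_k$ and its pairs have been chosen. For each of the finitely many $p\in\prod_{a\in F_k}L_a$, consider the open section
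$$O_{k,p}=\{y\in\mathbb Q^{J\setminus F_k}:(p,y)\in O_k\}.$$
There is a box $W=\prod_{a\in J\setminus F_k}W_a$ that, for each $p$, is either contained in $O_{k,p}$ or disjoint from it. To find one, consider the sections in turn, and shrink the current box into a section whenever it meets that section.

Let $F_{k+1}=F_k\cup\{a:W_a\ne\mathbb Q\}$. For $a\in F_{k+1}\setminus F_k$, choose a mixed pair $L_a\subseteq W_a$. Put
$$C_k=\{x\in\mathbb Q^J:x(a)\in L_a\text{ for all }a\in F_{k+1}\}.$$
By the choice of $W$, whether a point $x\in C_k$ lies in $O_k$ depends only on $x|_{F_k}$. By the Claim, $C_k\cap O_k\neq\emptyset$. Hence there is a nonempty set $\Sigma_k\subseteq\prod_{a\in F_k}L_a$ such that
$$C_k\cap O_k=\{x\in C_k:x|_{F_k}\in\Sigma_k\}.$$

After the recursion, choose arbitrary mixed pairs $L_a$ for the remaining $a\in J$, and let $L=\prod_{a\in J}L_a$. This compact set is contained in every $C_k$. Thus
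$$L\cap O_k=\{x\in L:x|_{F_k}\in\Sigma_k\}$$
is nonempty and closed in $L$. These sets decrease, so their intersection is nonempty. Therefore $X$ does not have $(\kappa)$.

By Theorem A, $B_1(X)$ is not Baire. Being a topological group, it is therefore meager. Since $X$ is a weak $\lambda$-space, $B_1(X,[0,1])$ is Choquet by Osipov's characterization quoted in Section 1. ∎

## 7. Proof of Theorem D

A set $N\subseteq\omega$ *splits* an infinite set $A\subseteq\omega$ if $A\cap N$ and $A\setminus N$ are both infinite. A family is *$\omega$-splitting* if, for any countably many infinite subsets of $\omega$, one member of the family splits them all. Recall that fewer than $\mathfrak b$ functions in $\omega^\omega$ are always eventually dominated by a single function.

We use the following result of Dow [4]. Our argument is modelled on his application of it to $\alpha_2$-spaces.

> In Laver's model, every $\omega$-splitting family contains an $\omega$-splitting subfamily of cardinality less than $\mathfrak b$.

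Work in that model. Let $X$ be first countable with $(\kappa_2)$. By Theorem B, it has $(\kappa)$. Finite subsets of $X$ are $G_\delta$, so consider a set $D=\{d_j:j\in\omega\}$ of distinct points. Let $(U(j,k))_{k\in\omega}$ be a decreasing open base at $d_j$.

Let $\mathcal I$ be the family of all $N\subseteq\omega$ for which there is $h_N\in\omega^\omega$ making $(U(j,h_N(j)))_{j\in N}$ point-finite.

We claim that $\mathcal I$ is $\omega$-splitting. Given infinite sets $A_0,A_1,\dots\subseteq\omega$, choose a block sequence $(E_n)$ in $\omega$ such that $E_n$ meets each of $A_0,\dots,A_n$. Apply $(\kappa)$ to the blocks $\{d_j:j\in E_n\}$. This gives an infinite $M$ with $E[M]\in\mathcal I$. Passing to a subset, we may assume that $\omega\setminus M$ is infinite. Then $E[M]$ splits every $A_i$.

Take an $\omega$-splitting family $\mathcal S\subseteq\mathcal I$ with $|\mathcal S|<\mathfrak b$. Choose $h\in\omega^\omega$ that eventually dominates $h_N$ for every $N\in\mathcal S$.

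The family $(U(j,h(j)))_{j\in\omega}$ is point-finite. Otherwise, for some $x$, the infinite set $\{j:x\in U(j,h(j))\}$ would have infinite intersection with some $N\in\mathcal S$, contradicting the choice of $h_N$. Since $\bigcap_kU(j,k)=\{d_j\}$, point-finiteness gives
$$D=\bigcap_{k\in\omega}\ \bigcup_{j\in\omega}U(j,h(j)+k).$$
Thus $X$ is a $\lambda$-space.

For a space $X$ of countable pseudocharacter, $B_1(X)$ is Choquet if and only if $X$ is a $\lambda$-space [1, Theorem 1.3]. Together with Proposition 4.2, this shows that in Laver's model every Baire $B_1(X)$ with $X$ first countable is Choquet. On the other hand, it is consistent that there is a separable metrizable $X$ for which $B_1(X)$ is Baire but not Choquet [7, §4]. This proves the independence assertion. ∎

## References

1. T. Banakh, S. Gabriyelyan, *Baire category properties of some Baire type function spaces*, Topology Appl. 272 (2020), 107078.
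2. A. Blass, *Combinatorial cardinal characteristics of the continuum*, in: Handbook of Set Theory, Springer, 2010.
3. C. I. Corral Rojas, V. de Oliveira Rodrigues, V. dos Santos Ronchim, *Weak $\lambda$-sets and almost-normal Isbell–Mrówka spaces*, arXiv:2611.11025.
4. A. Dow, *Two classes of Fréchet–Urysohn spaces*, Proc. Amer. Math. Soc. 108 (1990), 241–247.
5. S. Gabriyelyan, A. V. Osipov, E. Reznichenko, *Baire-type properties of topological vector spaces*, arXiv:2601.23008.
6. A. S. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.
7. A. V. Osipov, *Baire property of the space of Baire-one functions*, Eur. J. Math. 11 (2025), 8; arXiv:2110.15496.
8. A. V. Osipov, *On Baire property, compactness and completeness properties of spaces of Baire functions*, arXiv:2211.10765.
9. A. V. Osipov, *The $\kappa$-Fréchet–Urysohn property for $C_p(X)$ is equivalent to Baireness of $B_1(X)$*, arXiv:2501.06898.
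10. A. V. Osipov, *The $\Delta_1$-property of $X$ is equivalent to the Choquet property of $B_1(X)$*, arXiv:2503.10491.
11. A. V. Osipov, *Some function applications of weak $\lambda$-spaces*, arXiv:2608.30278.
12. A. V. Osipov, E. G. Pytkeev, *Baire property of spaces of $[0,1]$-valued continuous functions*, Rev. R. Acad. Cienc. Exactas Fís. Nat. Ser. A Mat. 117 (2023), 38.
13. J. C. Oxtoby, *Cartesian products of Baire spaces*, Fund. Math. 49 (1961), 157–166.
14. E. G. Pytkeev, *Baire property of spaces of continuous functions*, Math. Notes 38 (1985), 908–915.
15. M. Sakai, *Two properties of $C_p(X)$ weaker than the Fréchet Urysohn property*, Topology Appl. 153 (2006), 2795–2804.
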